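\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\E}{E}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{T^{\mathrm{rand}}}
\newcommand{\Tc}{T^{\mathrm{can}}}

\begin{document}

\title{The Limit Law of Quasirandom Rumor Spreading\\ with Transmission Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quasirandom rumor spreading, each informed vertex works through a fixed cyclic list of its neighbors from a random starting point. Suppose that the network is complete and that every message arrives with probability $p$, and let $\mu=\log_{1+p}n+\frac1p\ln n$. Doerr, Huber and Levavi showed that $(1+\e)\mu$ rounds inform all $n$ vertices, except with probability at most $n^{-p\e/40}$.

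We determine the probability that more than $t$ rounds are needed up to a factor $1+o(1)$, for all lists, all $p=p(n)\in(0,1]$ and all $t=o(\sqrt n/p)$. The expected broadcast time is $\mu+O(1/p)$. For fixed $p$ and $\e$, the failure probability above is $\Theta(n^{-\e(1+p/\ln(1+p))})$.

The lists enter the answer through one parameter. If $(1-p)\ln n\to\infty$, its effect vanishes and all lists give the same limit law as the fully random protocol. Otherwise identical lists are asymptotically optimal and strictly better than full randomness. For $p=1$ they shift the limiting Gumbel law by $\ln\frac{e}{e-1}=0.458\ldots$ rounds, which explains a gap seen in experiments.
\end{abstract}

{\sloppy
\section{Introduction}

Rumor spreading protocols broadcast a message through a network without central control. Initially one vertex, the \emph{source}, is informed. In each round, every informed vertex calls one neighbor and passes the message on. The \emph{broadcast time} $T$ is the number of rounds until all vertices are informed.

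We study such protocols on the complete graph with $n$ vertices when communication is lossy. Each call succeeds independently with probability $p\in(0,1]$, and the caller does not learn whether it did. Doerr, Huber and Levavi~\cite{DHL13} analyzed two protocols in this setting, the fully random one and the quasirandom one. They proved that both finish within $(1+o(1))\mu$ rounds, where
\[
\mu:=\log_{1+p}n+\tfrac1p\ln n .
\]
In this paper we find the asymptotic distribution of $T$ for both protocols, including its upper tail. This shows exactly when, and by how much, they differ.

\subsection{Randomized Rumor Spreading}

In the \emph{fully random} protocol, every call goes to an independent, uniformly chosen neighbor. For $p=1$, Frieze and Grimmett~\cite{FG85} showed that $T=(1+o(1))\mu$ with high probability, and Pittel~\cite{Pit87} showed that $T-\mu$ is bounded in probability. Doerr and K\"unnemann~\cite{DK14} gave explicit bounds on the distribution. The limit law, a discretized Gumbel law, was found by Daknama, Panagiotou and Reisser~\cite{DPR21}.

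For fixed $p<1$, the first order is determined in~\cite{DHL13}. Doerr and Kostrygin~\cite{DK17} improved this to $\E(T)=\mu+O(1)$, with probability $e^{-\Omega(r)}$ for a deviation by $r$ rounds. Their method is for symmetric, memoryless processes. The quasirandom protocol has neither property.

\subsection{Quasirandom Rumor Spreading}

In the \emph{quasirandom} protocol of Doerr, Friedrich and Sauerwald~\cite{DFS08}, each vertex has an arbitrary cyclic list of its neighbors. Its first call goes to a uniformly random entry, and each later call goes to the next entry. The lists are \emph{canonical} if they all arise from one cyclic order of the vertex set by deleting the owner.

For $p=1$ and arbitrary lists, Angelopoulos, Doerr, Huber and Panagiotou~\cite{ADHP09} proved that $T=(1+o(1))\mu$ with high probability. Fountoulakis and Huber~\cite{FH09} sharpened this to $\mu-4\ln\ln n\le T\le\mu+\omega(n)$, for any $\omega(n)\to\infty$.

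Simulations suggest that the lists matter on a finer scale. For $n=2^{12}$ and $p=1$, Doerr, Friedrich, K\"unnemann and Sauerwald~\cite{DFKS11} measured average broadcast times of $21.50$ for the fully random protocol, $21.48$ for random lists and $21.04$ for canonical lists. For $p=\frac12$, the lead of canonical lists over the fully random protocol shrank to $0.09$ rounds. They left both effects unexplained.

\subsection{Robustness of the Quasirandom Protocol}

The main theorem of~\cite{DHL13} states that for fixed $p$ and $\e>0$ and arbitrary lists,
\begin{equation}\label{eq:old}
\Pr\big(T>(1+\e)\mu\big)\le n^{-p\e/40}.
\end{equation}
We know of no sharper analysis of the quasirandom protocol for $p<1$, and of no limit law for any $p$.

Our result involves a random variable $W$ and a function $\phi$, both depending only on $p$, and numbers $\kappa_L\in[0,1/e]$ depending only on the lists. They are defined in Sections~\ref{sec:tools} and~\ref{sec:lists}. Informally, $W$ records the luck of the first rounds, $\phi$ describes how the fraction of uninformed vertices decays, and $\kappa_L$ measures how strongly the last uninformed vertices cluster.

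\emph{Main Result:} For all lists, all $p=p(n)\in(0,1]$ and all integers $0\le t=o(\sqrt n/p)$, with $L=t-\lfloor\log_{1+p}n\rfloor$ and $\theta_L=1-e^{-(1-p)L}\kappa_L$,
\[
\Pr(T>t)=(1+o(1))\,\E\Big(1-\exp\big(-\theta_L\,n\,\phi(W(1+p)^t/n)\big)\Big).
\]
The fully random protocol satisfies the same formula with $\kappa_L=0$.

We draw three conclusions. Firstly, for $0\le x=o(\sqrt n)$,
\[
\Pr(T>\mu+x/p)=\Theta\big(\min\{1+x,1/p\}\,e^{-x}\big)
\]
with absolute constants. So the optimal exponent in~\eqref{eq:old} is $\e(1+p/\ln(1+p))\ge2\e$.

Secondly, $p(T-\mu)$ is bounded in probability, and we show that it is also bounded in mean. For $p=1$ this removes the term $4\ln\ln n$ from the bound of~\cite{FH09}.

Thirdly, no lists are asymptotically slower than the fully random protocol, and none are faster than canonical lists. These two extremes have the same limit law if and only if $(1-p)\ln n\to\infty$. For $p=1$ their Gumbel laws are $0.458\ldots$ rounds apart, in agreement with the measured $21.50-21.04$. An example shows that the comparison with the fully random protocol can fail for finite $n$.

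Several ideas in the proof come from earlier work. Following the process by iterating a map is the approach of~\cite{Pit87,DPR21}. The description of an epidemic by a deterministic curve with a random time shift is developed by Barbour and Reinert~\cite{BR13}. The factor $\theta_L$ is an extremal index in the sense of Leadbetter~\cite{Lea83}. Our cruder estimates ignore and delay calls as in~\cite{DFS08,DHL13}.

\subsection{Organization of the Paper}

Section~\ref{sec:tools} contains standard inequalities and introduces $W$ and $\phi$. Section~\ref{sec:lists} deals with the parameter $\kappa_L$, which can be studied without running the protocol. The main result is proved in Section~\ref{sec:main}, and its consequences are derived in Section~\ref{sec:cons}.

\section{Probabilistic Tools}\label{sec:tools}

We write $V$ for the vertex set, $s$ for the source, $x_+=\max\{x,0\}$, and
\[
m=n-1,\qquad q=1-p,\qquad \rho=1+p,\qquad \alpha=p/\ln\rho\in[1,1/\ln2].
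\]
Thus $\rho^\alpha=e^p$, $\rho^{1/p}\ge2$ and $p\mu=(1+\alpha)\ln n$. Asymptotic statements refer to $n\to\infty$, where $p$, the lists and the source may depend on $n$ arbitrarily. They are therefore uniform in these data, and we may pass to subsequences when proving them. Implicit constants are absolute, except that they may depend on parameters declared to be fixed.

The first two parts of the following theorem can be found in~\cite{MU05}. The third is inclusion--exclusion.

\begin{theorem}[Chernoff, Azuma and Bonferroni Inequalities]\label{thm:tools}\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is a sum of independent indicators, then $\Pr(X\ge d)\le2^{-d}$ for $d\ge6\E(X)$, and $\E(e^{-\lambda X})\le\exp(-(1-e^{-\lambda})\E(X))$ for $\lambda>0$.
\item If $\xi_1,\dots,\xi_i$ are martingale differences bounded by $d$ in absolute value, then $\Pr(|\xi_1+\dots+\xi_i|\ge\lambda d\sqrt i)\le2e^{-\lambda^2/2}$ for $\lambda>0$.
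\item For an integer $N\ge0$, the partial sums of $\sum_{k\ge1}(-1)^{k-1}\binom Nk$ are alternately upper and lower bounds for $\one\{N\ge1\}$.
\end{enumerate}
\end{theorem}

Consider the branching process in which every individual lives forever and has a child in each round with probability $p$. Let $Z_j$ be its size after $j$ rounds, with $Z_0=1$. The martingale $Z_j\rho^{-j}$ converges almost surely to a limit $W$ with mean $1$ and variance $q/\rho\le1$, see~\cite{AN72}. For $p=1$ we have $W=1$.

Let $W^*$ be the corresponding limit for two initial individuals, that is, the sum of two independent copies of $W$. Waiting for the first birth shows that
\begin{equation}\label{eq:WG}
W\text{ has the same law as }\rho^{-G}W^*,
\end{equation}
where $G$ is independent of $W^*$ and $\Pr(G=i+1)=pq^i$ for $i\ge0$.

\begin{lemma}\label{lem:gw}
For $x>0$ we have $\Pr(Z_j\le x)\le ex\rho^{-j}$, $\Pr(W\le x)\le ex$ and $\Pr(W^*\le x)\le(ex)^2$.
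\end{lemma}

\begin{proof}
The generating function of $Z_j$ is the $j$th iterate of $g(z)=z(q+pz)$. For $0\le z<1$,
\[
\frac{g(z)}{1-g(z)}=\frac z{1-z}\cdot\frac{q+pz}{1+pz}\le\frac1\rho\cdot\frac z{1-z}.
\]
With $z=e^{-1/x}$ we get $\E(z^{Z_j})\le\rho^{-j}z/(1-z)\le x\rho^{-j}$. Markov's inequality gives the first bound. The second follows in the limit, and the third by independence.
\end{proof}

In particular, $\ln W$ and $\ln W^*$ are bounded in probability, uniformly in $p$. Since $1.2\alpha<2$, we also have
\begin{equation}\label{eq:negmom}
\E\big((W^*)^{-1.2\alpha}\big)=O(1).
\end{equation}

Next let $f(x)=1-(1-x)e^{-px}$ on $[0,1]$, and let $f^{(j)}$ be its $j$th iterate. For $x\ge0$ define
\[
\psi(x):=\lim_{j\to\infty}f^{(j)}(x\rho^{-j}),\qquad \phi(x):=1-\psi(x).
\]

\begin{lemma}\label{lem:curve}
The limit exists, $\phi$ is non-increasing, and the following hold.
\begin{enumerate}[(a)]
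\item $x-2x^2\le\psi(x)\le x$ and $\phi(\rho x)=\phi(x)e^{-p\psi(x)}$. Hence $\ln\phi(x)=-p\sum_{i\ge1}\psi(x\rho^{-i})$.
\item $\phi(x)=\Theta(\min\{1,x^{-\alpha}\})$.
\item $\phi(\gamma x)\ge e^{-2(\gamma-1)}\phi(x)$ for $\gamma\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ is increasing, concave and $\rho$-Lipschitz, and $\rho x-2px^2\le f(x)\le\rho x$. So for $\rho^j\ge x$, the $j$th term of the defining sequence exceeds the next one by an amount between $0$ and $2px^2\rho^{-j-2}$. Thus $\psi$ exists, is non-decreasing and concave, and satisfies $\psi(\rho x)=f(\psi(x))$. Summing the differences gives the bounds on $\psi$ for $x\le1$, and for $x>1$ they are trivial. This proves (a).

By (a) we have $\phi(x)\ge e^{-x}$, which proves (b) for $x\le2$. Now let $x=x_0\rho^j$ with $x_0\in[1,2]$ and $j\ge0$. Then
\[
\phi(x)=\phi(x_0)\,e^{-pj}\exp\Big(p\sum_{i=0}^{j-1}\phi(x_0\rho^i)\Big).
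\]
Since $\psi\ge\frac18$ on $[\frac14,\infty)$, we have $\phi(x_0\rho^i)\le e^{-pi/8}$, so the last factor is $\Theta(1)$. As $e^{-pj}=(x/x_0)^{-\alpha}$, part (b) follows.

By concavity, $p(\psi(\gamma y)-\psi(y))\le\rho(\gamma-1)(\psi(y)-\psi(y/\rho))$. Summing over $y=x\rho^{-i}$, $i\ge1$, gives (c).
\end{proof}

We will often use (b) in the form
\begin{equation}\label{eq:order}
n\phi(x\rho^t/n)=\Theta\big(\min\{n,\ x^{-\alpha}e^{-p(t-\mu)}\}\big).
\end{equation}

\section{The Influence of the Lists}\label{sec:lists}

A \emph{window} of length $L$ is a set of $L$ consecutive entries of a cyclic list. Late in the process, almost every vertex has called a window of about the same length. The following experiment measures how strongly the vertices missed by all these windows cluster.

\begin{defi}\label{def:kappa}
Let $1\le L<m$. Choose a uniformly random window $P$ of length $L$ in the list of a uniformly random vertex. Then let every vertex outside $P$ independently choose a uniformly random window of length $L$ in its own list. Let $N$ be the number of vertices of $P$ that \emph{survive}, that is, lie in none of these $n-L$ windows. We set
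\[
\kappa_L:=1-\frac{\Pr(N\ge1)}{\E(N)}=\frac{\E((N-1)_+)}{\E(N)}.
\]
For all other integers $L$, and for the fully random protocol, we set $\kappa_L:=0$. In all cases, $\theta_L:=1-e^{-qL}\kappa_L$.
\end{defi}

\begin{lemma}\label{lem:kappa}
For all lists and all $L$ we have $0\le\kappa_L\le1/e$.
\end{lemma}

\begin{proof}
Fix $P$. Clearly $\E(N)=L(1-L/m)^{n-L}$. Reveal the other windows one at a time. Suppose that $c\ge1$ vertices have survived so far, and let $c'$ of them survive the next window. At most $L-c+1$ windows of a list contain $c$ given entries. Therefore
\[
\E((c'-1)_+)=c\Big(1-\frac Lm\Big)-1+\Pr(c'=0)\le(c-1)\Big(1-\frac{L+1}m\Big).
\]
It follows that $\kappa_L\le(1-\frac1{m-L})^{n-L}\le1/e$.
\end{proof}

For the rest of this section, let $L\to\infty$ with $L=o(\sqrt n)$, and fix $k\ge1$. Let $B$ be a set of $k$ vertices and let $u\notin B$. Let $g_1\le\dots\le g_k$ be the distances between cyclically consecutive elements of $B$ in the list of $u$. They sum to $m$, so $g_k>L$. Put
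\[
\sigma_u(B):=\sum_{i<k}\min\{g_i,L\},\qquad \sigma(B):=\frac1{n-k}\sum_{u\notin B}\sigma_u(B).
\]
Of the $m$ windows of length $L$ in the list of $u$,
\begin{equation}\label{eq:windows}
\text{exactly $L+\sigma_u(B)$ meet $B$, and exactly $(L-\sigma_u(B))_+$ contain $B$.}
\end{equation}
A family of $k$-sets is \emph{thin} if every vertex lies in at most $L^{O(1)}$ of its members. Let $\cB_k$ be the family of $k$-sets with $\sigma(B)\le L^{1/3}$, and let
\[
\beta_k:=\frac1n\sum_{B\in\cB_k}e^{-\sigma(B)}.
\]
Note that $\beta_1=1$.

\begin{lemma}\label{lem:series}\leavevmode
\begin{enumerate}[(a)]
\item If $\cB$ is thin and $\lambda>0$ is fixed, then for every vertex $v$,
\[
\sum_{B\in\cB:\,v\in B}e^{-\lambda\sigma(B)}\le k(e^\lambda-1)^{1-k}+o(1).
\]
\item The family $\cB_k$ is thin. Hence $\beta_k\le(e-1)^{1-k}+o(1)$.
\item If $\beta_k$ converges for every $k$, then $\kappa_L\to\sum_{k\ge2}(-1)^k\lim\beta_k$.
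\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Jensen's inequality it suffices to prove the bound for each $u\ne v$, with $\sigma_u$ in place of $\sigma$ and the sum restricted to sets not containing $u$. The sets with $\sigma_u(B)\ge L$ contribute at most $L^{O(1)}e^{-\lambda L}=o(1)$. Any other set lies in a window. It is determined by the rank of $v$ in it and its $k-1$ successive gaps, which sum to $\sigma_u(B)$. These sets contribute at most $k(\sum_{g\ge1}e^{-\lambda g})^{k-1}$.

(b) A vertex $v$ lies in $mL$ windows, counted over all lists. Each has at most $L^{k-1}$ subsets of size $k$ containing $v$. By~\eqref{eq:windows}, each member of $\cB_k$ lies in $(1+o(1))nL$ windows. So $v$ lies in $O(L^{k-1})$ members. For the bound on $\beta_k$, sum (a) over $v$.

(c) Given $P$, all elements of a $k$-set $B\subseteq P$ survive with probability
\[
\prod_{u\notin P}\Big(1-\frac{L+\sigma_u(B)}m\Big)=\exp\big(-L-\sigma(B)+O(L^2/n)\big).
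\]
So the sets outside $\cB_k$ contribute $O(L^ke^{-L^{1/3}})$ to $\E\binom Nk/\E(N)$. A set in $\cB_k$ lies in $P$ with probability $(1+o(1))L/n$. Hence $\E\binom Nk/\E(N)=\beta_k+o(1)$. Now apply the Bonferroni inequalities. The series converges absolutely by (b), because $e-1>1$.
\end{proof}

\begin{lemma}\label{lem:examples}
We have $\kappa_{L'}=\kappa_L+o(1)$ whenever $L'=L+O(1)$. For canonical lists, $\kappa_L\to1/e$. For independent, uniformly random lists, $\kappa_L\to0$ in probability.
\end{lemma}

\begin{proof}
Let $L\le L'$, and mark quantities belonging to $L'$ by a prime. Then $\sigma\le\sigma'\le(L'/L)\sigma$, so $\sigma'=\sigma+o(1)$ on the thin family $\cB_k\cup\cB_k'$. Extending the sums that define $\beta_k$ and $\beta_k'$ to this family changes them by $o(1)$. Thus $\beta_k'=\beta_k+o(1)$, and Lemma~\ref{lem:series}(c) gives the first claim.

For canonical lists and any fixed sequence $g_1,\dots,g_{k-1}\ge1$, there are $n$ sets with these successive gaps in the common order. They satisfy $\sigma(B)\le\sum_ig_i$. With Lemma~\ref{lem:series}(b), this gives $\beta_k\to(e-1)^{1-k}$. Hence $\kappa_L\to\sum_{k\ge2}(-1)^k(e-1)^{1-k}=1/e$.

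For random lists, condition on $P$ and on the vertex whose list it was taken from. The windows of the other $n-L-1$ vertices outside $P$ are independent uniform $L$-sets of neighbors. Each misses two given vertices with probability at most $(1-L/m)^2$. Since $(N-1)_+\le\binom N2$, the mean of $\kappa_L$ is at most $L(1-L/m)^{n-L-2}=o(1)$.
\end{proof}

\section{Limit Law for Quasirandom Rumor Spreading}\label{sec:main}

This section proves the main result. The two protocols are treated together.

\begin{theorem}\label{thm:main}
Consider the quasirandom protocol with arbitrary lists, or the fully random protocol, on the complete graph with $n$ vertices and with success probability $p=p(n)\in(0,1]$. Let $t=t(n)\ge0$ be an integer with $pt=o(\sqrt n)$, and let $L=t-\lfloor\log_\rho n\rfloor$. Then
\[
\Pr(T>t)=(1+o(1))\,\E\Big(1-\exp\big(-\theta_L\,n\,\phi(W\rho^t/n)\big)\Big).
\]
\end{theorem}

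We compute the probability that a given small set $A$ is uninformed at time $t$, and then use inclusion--exclusion. This probability is an expectation over a modified protocol that avoids $A$. In its first phase, the modified protocol is close to the branching process. In its middle phase, it follows the curve $\phi$.

The difficulty in the middle phase is that the past determines all calls of a vertex but the first. We therefore do not proceed round by round. We fix a deadline, and as soon as a vertex is informed we reveal all calls that it will make before the deadline. The expected number of new vertices among them does not depend on the lists.

\subsection{The Avoiding Protocol}

Let $G$ be the round of the first successful call, and let $s'$ be its target. Given $G$, the vertex $s'$ is uniform. Hence
\begin{equation}\label{eq:TG}
T=G+T^*,
\end{equation}
where the remaining time $T^*$ is independent of $G$, and $G$ is distributed as in~\eqref{eq:WG}. Until the last step of the proof we reset the clock, so that round $G$ becomes round $0$. Let $T_u$ be the round in which $u$ is informed, so $T_s=T_{s'}=0$. Let $I_j$ and $U_j$ be the sets of informed and uninformed vertices after round $j$.

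The \emph{schedule} of a vertex $u$ lists the targets and outcomes of its calls $1,2,\dots$, where call $i$ is made in round $T_u+i$. The schedule of $s$ also contains the successful call $0$ to $s'$. Schedules are independent, and every single call has a uniform target. Let $C_u(\ell)$ be the set of vertices \emph{reached} by calls $1,\dots,\ell$, that is, the targets of the successful ones. It is empty for $\ell\le0$. Put
\[
h_u(A,\ell):=\Pr(C_u(\ell)\cap A\ne\emptyset).
\]
This is non-decreasing and $(|A|p/m)$-Lipschitz in $\ell$.

For $v\ne u$, the value $F(\ell):=h_u(\{v\},\ell)$ depends on neither $u$ nor $v$. For $\ell=am+b$ with $0\le b<m$, we have $1-F(\ell)=q^a(1-pb/m)$ in the quasirandom protocol and $1-F(\ell)=(1-p/m)^\ell$ in the fully random one. In both cases,
\begin{equation}\label{eq:F}
p\ell/m-(p\ell/m)^2\le1-e^{-p\ell/m}\le F(\ell)\le p\ell/m\qquad(\ell\ge0).
\end{equation}
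By a union bound over pairs, the probability that two successful calls with numbers at most $\ell$ have the same target is at most $(p\ell+1)^2/m$.

Now fix a time $t$ on the new clock and set
\[
t_1=\lfloor\log_\rho n\rfloor-1,\quad L=t-t_1,\quad \nu=pL,\quad \Lambda=ne^{-\nu},\quad \delta=(pt)^2/n.
\]
Note that $\Lambda=\Theta(e^{-p(t-\mu)})$. Up to the end of Section~\ref{sec:final} we assume that
\begin{equation}\label{eq:standing}
\nu\ge\tfrac13\ln n\qquad\text{and}\qquad\delta=o(1).
\end{equation}
Then $pt=O(\nu)$. Define the \emph{delays}
\[
\Delta_u:=\min\{T_u,t\}-t_1,\qquad D:=\frac pn\sum_u\Delta_u=\nu-\frac pn\sum_{j=0}^{t-1}|I_j| .
\]
Vertex $u$ makes $(t-T_u)_+=L-\Delta_u$ calls in rounds $1,\dots,t$. By~\eqref{eq:F}, every $v$ satisfies
\begin{equation}\label{eq:single}
\sum_uh_u(\{v\},t-T_u)=\nu-D+O(\delta).
\end{equation}

Fix $k$, and let $A\subseteq V\setminus\{s\}$ with $1\le|A|\le k$. In the \emph{$A$-avoiding protocol}, every vertex has an infinite supply of independent schedules. When $u$ is informed, it adopts the first one with $C_u(t-T_u)\cap A=\emptyset$. For $u=s$ we also require $s'\notin A$. The protocol continues beyond round $t$. We write $\Pr_A$ and $\E_A$ for its probabilities and expectations. Each schedule is rejected with probability at most
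\[
\eta:=k(pt+1)/m=o(n^{-1/2}).
\]
Call $u$ \emph{clean} if its first schedule would be accepted even for $T_u=0$. This has probability at least $1-\eta$. A clean vertex uses its first schedule regardless of when it is informed.

\begin{lemma}\label{lem:change}
If $X\ge0$ is determined by the rounds up to $t$, then
\[
\E\big(X\one\{A\subseteq U_t\}\big)=(1+O(\delta))\,\E_A\Big(X\exp\Big(-\sum_uh_u(A,t-T_u)\Big)\Big).
\]
\end{lemma}

\begin{proof}
Consider a possible record of all calls up to round $t$ in which $A$ stays uninformed. Its probability is a product with one factor for each vertex. Under $\Pr_A$, each factor is divided by the corresponding acceptance probability, and no other records occur. For $u\ne s$, the acceptance probability is $1-h_u(A,t-T_u)=\exp(-h_u(A,t-T_u)+O(\eta^2))$. For $s$ the same holds with error $O(\eta)$. Finally, $n\eta^2+\eta=O(\delta)$.
\end{proof}

Sections~\ref{sec:first} to~\ref{sec:assemble} concern the $A$-avoiding protocol. All estimates there are uniform in $A$.

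\subsection{The First Phase}\label{sec:first}

Let $M=n^{1/10}$, $J=\lfloor(\ln^2n)/p\rfloor$ and $d=\ln^4n$. The first phase ends in the first round $t_0$ with $|I_{t_0}|\ge M$. Note that $|I_{t_0}|<2M$. We summarize the phase by
\[
w:=|I_{t_0}|\,\rho^{-t_0}.
\]
To obtain small failure probabilities, we first produce many starting points.

\begin{lemma}\label{lem:seeds}
Let $1\le y\le\sqrt n$ and $K=\lceil y/50\rceil$. With probability $1-O(e^{-1.4y})$, the vertices $s$ and $s'$ together reach at least $K$ other vertices by round $\lfloor0.9y/p\rfloor$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor0.9y/p\rfloor$. For an unconditioned schedule, $\Pr(|C_u(\ell)|\le K)\le\Pr(X\le K)$ for a sum $X$ of independent indicators with mean at least $0.9y-2$. Indeed, in the quasirandom protocol $|C_u(\ell)|$ is itself such a sum, given the starting position, and its mean is $mF(\ell)$. In the fully random protocol we can take $X$ binomial with parameters $\ell$ and $p(1-K/m)$.

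Theorem~\ref{thm:tools}(a) with $\lambda=2$ gives $\Pr(X\le K)\le e^{2K-0.86\E(X)}=O(e^{-0.7y})$. Conditioning on acceptance at most doubles this. Apply the bound to $s$ and then to $s'$.
\end{proof}

We select $K$ of these vertices and call them \emph{seeds}. Only the schedules of $s$ and $s'$ are inspected to find them.

\begin{lemma}\label{lem:first}\leavevmode
\begin{enumerate}[(a)]
\item The protocol can be coupled with $W^*$ so that $w/W^*\to1$ in probability.
\item $\Pr_A(w^{-\alpha}>e^y)=O(e^{-1.4y})$ for $0\le y\le\ln^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the following exploration. It starts from one or two roots, which have birth time $0$, and from a set of \emph{seen} vertices. This set contains the roots and all vertices whose schedules have been inspected. In each step, take an unprocessed vertex $u$ of the exploration with smallest birth time and inspect its first schedule. \emph{Abort} if $u$ is not clean, or if among its calls with numbers at most $J$ there are more than $d$ successes, a success with a seen target, or two successes with the same target. Otherwise, for each successful call $1\le i\le J$, add its target to the exploration with the birth time of $u$ plus $i$, and mark it as seen. Stop after $\lceil M\rceil$ steps or when no vertex is left.

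We will always have at most $n^{1/5}$ seen vertices. So a step aborts with conditional probability at most
\[
\eta+2^{-d}+n^{1/5}pJ/m+(pJ+1)^2/m=O(n^{-1/2}),
\]
and the whole exploration aborts with probability $o(1)$. The inspected outcomes are independent coin flips. Supplementing them with fresh ones, we obtain a branching process $(Z_j)$ started from the roots. Let $\tau$ be the first time with $Z_\tau\ge M$. If there is no abort, then exactly $Z_j$ vertices of the exploration are born by time $j$, for every $j\le\min\{\tau,J\}$.

(a) Use the roots $s$ and $s'$. Here $s$ is processed first, and $s'$ is read off its first schedule and marked as seen after that step. By Lemma~\ref{lem:gw}, with probability $1-o(1)$ there is no abort and $\tau\le J$. Then the exploration agrees with the protocol up to round $\tau$, so $w=Z_\tau\rho^{-\tau}$. Given the branching process up to $\tau$, the ratio $W^*/(Z_\tau\rho^{-\tau})$ is an average of at least $M$ independent copies of $W$. Chebyshev's inequality proves (a).

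(b) We may assume that $y$ exceeds a large constant. Mark $s$, $s'$ and the $K$ seeds as seen, and run one exploration from each seed in turn. Let $j=\lfloor\log_\rho M+0.1y/p\rfloor\le J$. An exploration \emph{succeeds} if it does not abort and $\tau\le j$. By Lemma~\ref{lem:gw}, each fails with conditional probability at most $o(1)+2e\,2^{-y/10}\le e^{-100}$. So all fail with probability at most $e^{-2y}$.

In a successful exploration all processed vertices are clean. By induction, a vertex with birth time $i$ is informed at most $i$ rounds after the seed. Hence $t_0\le\log_\rho M+y/p$, and $w\ge\rho^{-y/p}=e^{-y/\alpha}$.
\end{proof}

\subsection{The Middle Phase}

We now show that $w$ determines the further course of the process.

\begin{lemma}\label{lem:middle}
With probability $1-O(e^{-\ln^3n})$, all $0\le j\le J$ satisfy
\[
\big|\,|U_j|/n-\phi(w\rho^j/n)\big|\le n^{-1/30}.
\]
\end{lemma}

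\begin{proof}
Let $a_j=\frac pn\sum_{i=0}^{j-1}|I_i|=\frac pn\sum_u(j-T_u)_+$ and $\zeta=n^{-1/25}$.

\begin{claim}\label{cl:renewal}
With probability $1-O(e^{-\ln^3n})$, all $0\le j\le J$ satisfy
\[
|I_j|+M=(1+O(\zeta))\big(n(1-e^{-a_j})+M\big).
\]
\end{claim}

\begin{proof}
The case $j=0$ is trivial, so fix a deadline $1\le j\le J$. Enumerate $I_{j-1}$ as $u_0=s,u_1,\dots,u_r$ in the order of being informed, with ties broken by a fixed rule. Reveal the adopted schedules in this order. Those of $u_0,\dots,u_{i-1}$ determine whether $u_i$ exists and, if so, $u_i$ and $T_{u_i}$. Let
\[
R_i=V\setminus\Big(\{s,s'\}\cup\bigcup_{i'\le i}C_{u_{i'}}(j-T_{u_{i'}})\Big).
\]
Then $R_r=U_j$ and $u_i\notin R_{i-1}$. For $1\le i\le r$ put
\[
F_i=F(j-T_{u_i}),\qquad \xi_i=\min\{d,|R_{i-1}\setminus R_i|\}-F_i|R_{i-1}|,
\]
and let $\xi_i=0$ for $i>r$.

For an unconditioned schedule, $|R_{i-1}\setminus R_i|$ would have conditional mean exactly $F_i|R_{i-1}|$, whatever the lists are. Truncation at $d$ changes the mean by at most $n2^{-d}$. Conditioning on acceptance then changes it by at most $\eta d$. So $\xi_i$ has conditional mean $O(dn^{-1/2})$, and it differs from this mean by at most $d$. Apply Azuma's inequality with $\lambda=\ln^2n$ for each $i\le n$. Except with probability $O(ne^{-(\ln^4n)/2})$, we get
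\[
|\xi_1+\dots+\xi_i|=O(\sqrt i\,\ln^6n)\qquad\text{for all }i\le n,
\]
and no vertex has more than $d$ successes among its calls $1,\dots,J$. In this case $|R_i|=(1-F_i)|R_{i-1}|-\xi_i$, so
\[
|U_j|=|R_0|\prod_{i=1}^r(1-F_i)-\sum_{i=1}^r\xi_i\prod_{i'=i+1}^r(1-F_{i'}).
\]
By~\eqref{eq:F} and $|R_0|=n-O(d)$, the first term is $ne^{-a_j}+O(\ln^4n)$. The weights in the sum are monotone in $i$ and lie in $[0,1]$. Summation by parts therefore bounds the sum by $O(\sqrt{|I_j|}\ln^6n)$. Since $\sqrt{|I_j|}\le(|I_j|+M)/\sqrt M$, the claimed estimate holds for this $j$.

As $p$ may be very small, we take a union bound only over $J$ and the multiples of $\lceil1/(pn)\rceil$ below $J$. These are $O(n\ln^2n)$ deadlines. If two consecutive ones are not adjacent integers, then $n(1-e^{-a_j})$ grows by at most $2$ between them. The remaining $j$ are thus covered by the monotonicity of $|I_j|$.
\end{proof}

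Assume the conclusion of the claim. For $j<t_0$, both $|I_j|/n$ and $\psi(w\rho^j/n)$ are at most $2M/n$, and we are done. For $t_0\le j\le J$, the claim gives $|I_j|/n=(1+O(\zeta))(1-e^{-a_j})$. With $\Phi(a)=a+p(1-e^{-a})$, it follows that
\[
a_{j+1}=a_j+p|I_j|/n=(1+O(p\zeta))\,\Phi(a_j).
\]
By Lemma~\ref{lem:curve}(a), the numbers $\bar a_j=-\ln\phi(w\rho^j/n)$ satisfy $\bar a_{j+1}=\Phi(\bar a_j)$. Moreover, both $a_{t_0}$ and $\bar a_{t_0}$ equal $(1+O(\zeta))|I_{t_0}|/n$.

An increasing concave function that vanishes at $0$ does not increase the distance $|\ln(a/a')|$ between positive numbers. Applied to $\Phi$, this gives $|\ln(a_j/\bar a_j)|=O(\zeta+Jp\zeta)=O(\zeta\ln^2n)$. Applied to $1-e^{-a}$, it then gives $|I_j|/n=(1+O(\zeta\ln^2n))\psi(w\rho^j/n)$.
\end{proof}

\subsection{Long Delays}

Beyond round $J$ a rough estimate suffices, but it must hold with very high probability.

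\begin{lemma}\label{lem:long}
For $\ln^2n\le y\le\sqrt n$, with probability $1-O(e^{-1.4y})$ we have $|U_{\lfloor y/p\rfloor}|\le y\sqrt n/\ln^2n$.
\end{lemma}

\begin{proof}
Let $\ell_0=\lceil(\ln n)^{1/2}/p\rceil$ and $n_0=n/(\ln n)^{2/3}$. Take the $K$ seeds as a first generation, and mark them, $s$ and $s'$ as seen. Inspect the first schedules of a generation one at a time. A vertex is \emph{good} if it is clean and reaches two unseen vertices within $\ell_0$ calls. In this case, mark two such vertices as seen and put them into the next generation. Stop when a generation has size at least $n_0$, or when more than a quarter of a generation is not good.

Until we stop, generations grow by a factor of at least $\frac32$. So there are $O(\ln n)$ generations and $O(n_0)$ seen vertices. The conditional probability that a vertex is not good is at most
\[
\gamma:=\eta+\Pr(\mathrm{Bin}(\ell_0,p)\le1)+O(n_0p\ell_0/m)+(p\ell_0+1)^2/m=o(1).
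\]
A generation of size $g\ge K$ thus causes the second kind of stop with probability at most $2^g\gamma^{g/4}\le e^{-100g}\le e^{-2y}$. Hence, with probability $1-O(e^{-1.4y})$, we find $n_0$ vertices with uninspected schedules that are informed by round $(0.9y+O(\ln^{3/2}n))/p$.

Let $\ell_1=\lceil(\ln n)^{1.9}/p\rceil$ and $d_1=6p\ell_1$. Start with $R=V$ and inspect the first schedules of these vertices in turn. If $u$ is clean and $|C_u(\ell_1)|\le d_1$, remove $C_u(\ell_1)$ from $R$. Every removed vertex is informed by round $\lfloor y/p\rfloor$. While $|R|\ge\sqrt n/2$, the number $X\le d_1$ of vertices removed in a step has conditional mean at least
\[
(|R|-1)F(\ell_1)-\eta d_1-n2^{-d_1}\ge\frac{|R|\,d_1}{7n}.
\]
Since $e^{-x}\le1-x/2$ on $[0,1]$, the conditional mean of $e^{-X/d_1}$ is then at most $e^{-|R|/(14n)}$.

Split the steps into $\lceil\log_2n\rceil$ groups, each of size at least $n/(2\ln^{5/3}n)$. Suppose that a group starts with $|R|=r\ge y\sqrt n/\ln^2n$. Multiplying the bounds for its steps and using Markov's inequality, we see that it ends with $|R|>r/2$ with probability at most
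\[
\exp\Big(\frac r{2d_1}-\frac r{56\ln^{5/3}n}\Big)\le e^{-2y}.
\]
A union bound over the groups completes the proof.
\end{proof}

\subsection{Assembling the Phases}\label{sec:assemble}

We can now describe the delays. Let $r=\lceil(\ln n)^{1/4}/p\rceil$ and
\[
Y:=e^\nu\phi(W^*\rho^t/n),\qquad
\cE:=\Big\{\frac pn\sum_u(|\Delta_u|-r)_+\le\sqrt\delta+\frac1{\ln n}\Big\}.
\]
By~\eqref{eq:order}, $Y=\Theta(\min\{e^\nu,(W^*)^{-\alpha}\})$. So $\ln Y$ is bounded in probability, and $\E(Y^{1.2})=O(1)$ by~\eqref{eq:negmom}.

\begin{lemma}\label{lem:delay}
The $A$-avoiding protocol can be coupled with $W^*$ so that $e^D/Y\to1$ in probability. Moreover, $\E_A(e^{1.2D})=O(1)$ and $\Pr_A(\cE)\to1$.
\end{lemma}

\begin{proof}
Write $\phi_j=\phi(w\rho^j/n)$. With probability $1-O(e^{-1.4\ln^2n})$, the conclusion of Lemma~\ref{lem:middle} holds and, by Lemma~\ref{lem:long}, $|U_J|\le\sqrt n$. Call this event $\mathcal G$. On $\mathcal G$ we have $\phi_J\le2n^{-1/30}$, so $\phi_{j+1}\le e^{-p/2}\phi_j$ for $j\ge J$. Therefore
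\begin{equation}\label{eq:Gamma}
\Gamma:=p\sum_{j=0}^{t-1}\big|\,|U_j|/n-\phi_j\big|\le\sqrt\delta+O(n^{-1/30}\ln^2n).
\end{equation}
By Lemma~\ref{lem:curve}(a), $\ln\phi_t=-p\sum_{j=0}^{t-1}(1-\phi_j)+O(w/n)$, and $w\le2M$. So on $\mathcal G$,
\begin{equation}\label{eq:eD}
e^D=(1+o(1))\,e^\nu\phi(w\rho^t/n)=O(w^{-\alpha}).
\end{equation}
Lemmas~\ref{lem:first}(a) and~\ref{lem:curve}(c) now give the coupling.

For $0\le y\le\ln^2n$, equation~\eqref{eq:eD} and Lemma~\ref{lem:first}(b) give $\Pr_A(D>y)=O(e^{-1.4y})$. For $\ln^2n\le y\le\sqrt n$, the conclusion of Lemma~\ref{lem:long} implies
\[
D\le y+pt\,|U_{\lfloor y/p\rfloor}|/n\le1.01y.
\]
Also, $D\le pt\le\sqrt n$ always. Hence $\Pr_A(D>1.01y)=O(e^{-1.4y})$ for all $y\ge0$, which gives the moment bound.

Finally, by Lemma~\ref{lem:curve},
\begin{align*}
\frac pn\sum_u(|\Delta_u|-r)_+&=\frac pn\sum_{t_1+r\le j<t}|U_j|+\frac pn\sum_{0\le j<t_1-r}|I_j|\\
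&\le\Gamma+O(w^{-\alpha}e^{-pr}+w\rho^{-r}).
\end{align*}
Here $e^{-pr}\le\rho^{-r}=o(1/\ln n)$, and $\ln w$ is bounded in probability. With~\eqref{eq:Gamma}, this shows $\Pr_A(\cE)\to1$.
\end{proof}

\subsection{The Final Phase}\label{sec:final}

So far the lists have played no role. They determine which sets of vertices tend to stay uninformed together. For unconditioned schedules and $v\ne v'$, let
\[
H(A):=\sum_uh_u(A,L),\qquad c(v,v'):=\sum_u\Pr\big(v,v'\in C_u(t)\big).
\]
A union bound over pairs of calls gives
\begin{equation}\label{eq:csum}
\sum_{v'\ne v}c(v,v')\le(pt)^2=O(\nu^2).
\end{equation}
In the quasirandom protocol, call $v$ and $v'$ \emph{close} if $c(v,v')\ge1/\nu$. In the fully random protocol, $c(v,v')=O(\delta)$, and we call no pair close. In both cases, $c(v,v')=o(1)$ for pairs that are not close, and each vertex is close to $O(\nu^3)$ others.

A \emph{cluster} is a non-empty set that is connected under closeness. Every set splits into its connected \emph{components}. For fixed $k$, each vertex lies in at most $\nu^{O(1)}$ clusters of size $k$. Singletons have $H=\nu+o(1)$, so every cluster has $H\ge\nu-o(1)$. A cluster $B$ is \emph{tight} if $H(B)\le\nu+\sqrt\nu$. Let
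\[
b_k:=\frac1\Lambda\sum_{B\text{ cluster},\ |B|=k}e^{-H(B)}.
\]
Then $b_1\to1$, and the clusters that are not tight contribute at most $\nu^{O(1)}e^{-\sqrt\nu}$ to $b_k$.

\begin{lemma}\label{lem:clusters}
For fixed $k$ we have $b_k\le(e-1)^{1-k}+o(1)$, and the clusters containing a given vertex contribute $O(1/n)$ to $b_k$. If $b_k\to\bar b_k$ for every $k$, then $\theta_L\to\sum_{k\ge1}(-1)^{k-1}\bar b_k$.
\end{lemma}

\begin{proof}
Only the quasirandom protocol and $k\ge2$ need an argument. Passing to a subsequence, we may assume that one of the following two cases holds for all $n$.

Suppose that $q>\frac14$. Among $L$ consecutive calls of a vertex, at most $1+L/m$ go to $v'$. Hence $\Pr(v,v'\in C_u(L))\le p^2(L/m)(1+L/m)$. For a set $B$ containing $v$ and $v'$ we get
\begin{equation}\label{eq:lossy}
H(B)\ge2\nu-p\nu-o(1)\ge\tfrac54\nu-o(1).
\end{equation}
So the clusters containing a given vertex contribute $o(1/n)$, and $b_k\to0$. Also $\theta_L\to1$, as required.

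Suppose that $q\le\frac14$ and $qL\to c\in[0,\infty]$. Then $L=\Theta(\nu)=o(\sqrt n)$, so Section~\ref{sec:lists} applies, and the clusters of size $k$ form a thin family. Calling a window that contains $i$ elements of $B$ reaches $B$ with probability $1-q^i$. By~\eqref{eq:windows}, at most $L$ windows of $u\notin B$ contain $B$, and at most $2\sigma_u(B)$ others meet it. Hence
\[
0\le L+\sigma_u(B)-m\,h_u(B,L)\le q^2L+2q\sigma_u(B).
\]
Averaging over $u$ gives
\begin{equation}\label{eq:Hsigma}
pqL+(1-2q)\sigma(B)-o(1)\le H(B)-\nu\le qL+\sigma(B)+o(1).
\end{equation}
By Lemma~\ref{lem:series}(a) with $\lambda=\frac12$, the clusters containing a given vertex contribute $O(e^{-pqL}/n)$. If $c=\infty$, then again $b_k\to0$ and $\theta_L\to1$.

If $c<\infty$, every $B\in\cB_k$ has $H(B)=\nu+c+\sigma(B)+o(1)$ by~\eqref{eq:Hsigma}. It is a cluster, because $c(v,v')=\Omega(L)$ for distinct $v,v'\in B$ by~\eqref{eq:windows}. The other clusters contribute at most $L^{O(1)}e^{-L^{1/3}/2}$. Hence $b_k=e^{-c}\beta_k+o(1)$, and Lemma~\ref{lem:series}(b) and (c) finish the proof.
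\end{proof}

The next lemma says that the delays affect a tight cluster just as they affect a single vertex.

\begin{lemma}\label{lem:hazard}
Let $A$ be a set of fixed size $k$ with components $B_1,\dots,B_j$. On the event $\cE$,
\[
\sum_uh_u(A,t-T_u)=\sum_{i=1}^jH(B_i)+O(\ln^{1/4}n).
\]
If all components are tight, the left side equals $\sum_iH(B_i)-jD+o(1)$.
\end{lemma}

\begin{proof}
For $\ell\le t$, the difference $\sum_ih_u(B_i,\ell)-h_u(A,\ell)$ is non-negative. It is at most the sum of $\Pr(v,v'\in C_u(t))$ over pairs from different components. Summed over $u$, this is $o(1)$. So it suffices to treat one cluster $B$. On $\cE$ we have $\frac pn\sum_u|\Delta_u|=O(\ln^{1/4}n)$, and the first claim follows from the Lipschitz property of $h_u$.

For singletons, the second claim is~\eqref{eq:single}. Let $B$ be tight with $|B|\ge2$. Then the protocol is quasirandom, and $q\le\frac14$ by~\eqref{eq:lossy}. In particular, $t\le m/2$. The vertices $u\in B$ contribute $o(1)$ to all sums. For $u\notin B$ and $0\le\ell\le m$, let
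\[
e_u(\ell):=h_u(B,\ell)-p\ell/m=h_u(B,\ell)-F(\ell)\ge0 .
\]
The increment $h_u(B,\ell)-h_u(B,\ell-1)$ is the probability that a call reaches $B$ and the $\ell-1$ calls before it do not. The sequence of calls is stationary, so this is non-increasing in $\ell$. Thus $e_u$ is concave and non-negative on $\{0,\dots,m\}$. As $m\ge2L$, this implies $|e_u(\ell)-e_u(L)|\le e_u(L)|\ell-L|/L$.

We have $e_u(L)/L\le kp/m$, and $\sum_ue_u(L)\le\sqrt\nu+o(1)$ by tightness. So on $\cE$,
\[
\sum_{u\notin B}|e_u(L-\Delta_u)-e_u(L)|\le\frac rL(\sqrt\nu+1)+\frac{kp}m\sum_u(|\Delta_u|-r)_+=o(1).
\]
Replacing $L$ by $L-\Delta_u$ in the linear parts $p\ell/m$ changes their sum by $-D+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $\theta\in[1-1/e,1]$ and any integer $t$, let
\[
\Psi_\theta(t):=\E\Big(1-\exp\big(-\theta n\phi(W^*\rho^t/n)\big)\Big).
\]
By~\eqref{eq:negmom},~\eqref{eq:order} and $\E(W^*)=2$,
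\begin{equation}\label{eq:Psi}
\Psi_\theta(t)=\Theta\big(\min\{1,e^{-p(t-\mu)}\}\big),\quad\text{and}\quad\Psi_\theta(t)\to1\ \text{ if }\ p(t-\mu)\to-\infty.
\end{equation}
We first show that all integers $t$ with $p\,t_+=o(\sqrt n)$ satisfy
\begin{equation}\label{eq:star}
\Pr(T^*>t)=(1+o(1))\,\Psi_{\theta_{t-t_1}}(t).
\end{equation}

Suppose that $\Lambda=O(1)$, so that~\eqref{eq:standing} holds. Pass to a subsequence on which $\Lambda\to\lambda\in[0,\infty)$, $b_k\to\bar b_k$ for all $k$, and $Y$ converges in distribution to some $\bar Y$. This limit is positive and integrable. By Lemma~\ref{lem:clusters}, $\theta_L\to\theta:=\sum_k(-1)^{k-1}\bar b_k$.

Fix $z>0$ and a continuous function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,z]$ and $0$ on $[z+1,\infty)$. Let $X=\chi(e^D)\one_\cE$, and for fixed $k$ let
\[
S_k:=\E\Big(X\binom{|U_t|}k\Big)=\sum_{|A|=k,\ s\notin A}\E\big(X\one\{A\subseteq U_t\}\big).
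\]
Let $A$ have components $B_1,\dots,B_j$. If all are tight, then by Lemmas~\ref{lem:change},~\ref{lem:delay} and~\ref{lem:hazard} the term of $A$ is
\[
\big(\E(\chi(\bar Y)\bar Y^j)+o(1)\big)\prod_{i=1}^je^{-H(B_i)}.
\]
Otherwise it is at most $e^{O(\ln^{1/4}n)}\prod_ie^{-H(B_i)}$. The terms of the second kind sum to at most $e^{O(\ln^{1/4}n)}\nu^{O(1)}e^{-\sqrt\nu}\Lambda=o(\Lambda)$.

A set with $j$ components corresponds to $j!$ ordered tuples of clusters. We extend the sum to all $j$-tuples of clusters of total size $k$, and check that the added tuples have total weight $o(\Lambda)$. For tuples with a cluster that is not tight, we have just seen this. Tuples with a cluster containing $s$ have weight $O(\Lambda^j/n)$ by Lemma~\ref{lem:clusters}. For $j\ge2$, there are at most $n^{j-1}\nu^{O(1)}$ tuples in which two clusters intersect or are joined by a close pair. Their weight is at most $\Lambda^{j-1}\nu^{O(1)}e^{-\nu}=o(\Lambda)$. Consequently,
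\[
\frac{S_k}\Lambda\to\sum_{j=1}^k\frac{\lambda^{j-1}}{j!}\E\big(\chi(\bar Y)\bar Y^j\big)\sum_{k_1+\dots+k_j=k}\bar b_{k_1}\cdots\bar b_{k_j}.
\]
These limits are summable over $k$, because $\sum_k\bar b_k<\infty$ and $\chi$ has bounded support. The Bonferroni inequalities therefore give
\[
\frac1\Lambda\E\big(X\one\{T^*>t\}\big)\to\E\Big(\chi(\bar Y)\,\frac{1-e^{-\lambda\theta\bar Y}}\lambda\Big),
\]
where the fraction is read as $\theta\bar Y$ if $\lambda=0$.

To remove the factor $X$, we use Lemma~\ref{lem:change}, equation~\eqref{eq:single} and Lemma~\ref{lem:delay}. They give
\[
\E\big((1-X)\one\{T^*>t\}\big)\le(1+o(1))\,e^{-\nu}\sum_{v\ne s}\E_{\{v\}}\big((1-X)e^D\big)\le\Lambda\big(O(z^{-0.2})+o(1)\big).
\]
Letting $z\to\infty$, we obtain $\Pr(T^*>t)/\Lambda\to\E((1-e^{-\lambda\theta\bar Y})/\lambda)>0$. Since $Y$ is uniformly integrable, $\Psi_{\theta_L}(t)/\Lambda=\E(1-e^{-\theta_L\Lambda Y})/\Lambda$ has the same limit. This proves~\eqref{eq:star} for $\Lambda=O(1)$.

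If $\Lambda\to\infty$, the right side of~\eqref{eq:star} tends to $1$ by~\eqref{eq:Psi}. For every fixed $x$, the left side is eventually at least $\Pr(T^*>\lfloor\mu-x/p\rfloor)$, to which the previous case applies. Letting $x\to\infty$ shows that the left side tends to $1$ as well. Thus~\eqref{eq:star} holds.

We now return to the original clock, with $t$ and $L$ as in the theorem. Since~\eqref{eq:star} holds for every admissible sequence of times, it holds uniformly over all times below $t$. By~\eqref{eq:TG},
\begin{equation}\label{eq:sum}
\Pr(T>t)=(1+o(1))\sum_{i\ge0}pq^i\,\Psi_{\theta_{L-i}}(t-1-i).
\end{equation}
By~\eqref{eq:WG}, it remains to replace $\theta_{L-i}$ by $\theta_L$. We may assume that $q\to0$ or that $q$ is bounded away from $0$.

If $q\to0$, then by~\eqref{eq:Psi} the $i$th term is $O((eq)^i)$ times the term $i=0$, before and after the replacement. So only the term $i=0$ matters.

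Let $q$ be bounded away from $0$. If $L-i\ge\frac12\ln n$, then $\theta_{L-i}$ and $\theta_L$ are both $1-o(1)$, and concavity gives $\theta\Psi_1\le\Psi_\theta\le\Psi_1$. If $L-i<\frac12\ln n$, then both values of $\Psi$ are $1-o(1)$ by~\eqref{eq:Psi}. So each term changes by a factor $1+o(1)$, uniformly in $i$. \qed

\section{Consequences for the Broadcast Time}\label{sec:cons}

\subsection{Tail Bounds and the Expectation}

The results of this subsection hold for both protocols. We begin with the sharp form of~\eqref{eq:old}.

\begin{cor}\label{cor:tail}
For $0\le x=o(\sqrt n)$,
\[
\Pr(T>\mu+x/p)=\Theta\big(\min\{1+x,1/p\}\,e^{-x}\big).
\]
In particular, $\Pr(T>(1+\e)\mu)=\Theta(n^{-(1+\alpha)\e})$ for fixed $p$ and $\e>0$.
\end{cor}

\begin{proof}
By~\eqref{eq:sum} and~\eqref{eq:Psi}, the probability has the order of $\sum_{i\ge0}pq^i\min\{1,e^{pi-x}\}$. Since $q\le e^{-p-p^2/2}$, the terms with $i\le x/p$ sum to at most $\min\{1+x,3/p\}e^{-x}$. The others sum to at most $e^{-x}$.

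For the lower bound, the term $i=0$ suffices if $p\ge\frac12$. Otherwise $q\ge e^{-p-p^2}$, and each term with $i\le\min\{(1+x)/p,p^{-2}\}$ is at least $pe^{-x-2}$. The last statement is the case $x=\e p\mu$.
\end{proof}

For the expectation we also need a quantitative bound on the lower tail.

\begin{lemma}\label{lem:lower}
For $0\le x\le\frac12\ln n$ we have $\Pr(T\le\mu-x/p)=O(e^{-x/10})$.
\end{lemma}

\begin{proof}
We may assume that $x\ge6$, and it suffices to treat $T^*$. Use the notation of Section~\ref{sec:main} with $t=\lfloor\mu-x/p\rfloor$. Then~\eqref{eq:standing} holds, $\Lambda=\Theta(e^x)$ and $\delta=O((\ln^2n)/n)$. Let
\[
S=\frac pn\sum_u(-\Delta_u)_+=\frac pn\sum_{j=0}^{t_1-1}|I_j|,\qquad X=|U_t|\,e^{\nu-D}\,\one\{S\le x/3\}.
\]
In an avoiding protocol, each call succeeds with probability at most $p$ given the previous rounds. Indeed, given the rest of its schedule, its outcome is either unconstrained or forced to be a failure. Hence $\E_A(|I_j|)\le2\rho^j$. The last $\lfloor x/(6p)\rfloor$ values of $j$ contribute at most $x/6$ to $S$, and the others contribute $O(2^{-x/6})$ in expectation. So $\Pr_A(S>x/3)=O(e^{-x/10})$. Lemma~\ref{lem:change} and~\eqref{eq:single} give $\E(X)=n(1-O(e^{-x/10}))$.

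For the second moment, let $A=\{v,v'\}\not\ni s$, where $v=v'$ is allowed. Put
\[
c_u(\ell)=\Pr(A\subseteq C_u(\ell))=h_u(\{v\},\ell)+h_u(\{v'\},\ell)-h_u(A,\ell).
\]
Again by Lemma~\ref{lem:change} and~\eqref{eq:single}, the pair $(v,v')$ contributes
\[
(1+O(\delta))\,\E_A\Big(\one\{S\le x/3\}\exp\sum_uc_u(t-T_u)\Big)
\]
to $\E(X^2)$. If $A$ is not a cluster, the exponential is at most $1+2c(v,v')$. By~\eqref{eq:csum}, such pairs contribute at most $n^2(1+O(\delta))$. If $A$ is a cluster, we use that $c_u$ is non-decreasing and $(2p/m)$-Lipschitz. On $\{S\le x/3\}$, the exponent is thus at most $2\nu-H(A)+2x/3+o(1)$. Such pairs contribute $O(e^{2\nu+2x/3}\Lambda(b_1+b_2))=O(n^2e^{-x/3})$. Therefore
\[
\Pr(T^*>t)\ge\Pr(X>0)\ge\E(X)^2/\E(X^2)\ge1-O(e^{-x/10}).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:mean}
The variables $p(T-\mu)$ are uniformly integrable. In particular, $\E(|T-\mu|)=O(1/p)$.
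\end{cor}

\begin{proof}
For the lower tail, use Lemma~\ref{lem:lower}, monotonicity and $p\mu\le3\ln n$. For the upper tail at $\mu+x/p$, use Corollary~\ref{cor:tail} for $x\le n^{1/3}$ and monotonicity for $n^{1/3}\le x\le n^2$. For larger $x$, use the bound $\Pr(T>t)\le ne^{-pt/m}$, which follows from~\eqref{eq:F} applied to the source alone.
\end{proof}

\subsection{Comparison with the Fully Random Protocol}

Outside the far tail, a single number describes the lists.

\begin{cor}\label{cor:bulk}
Let $\kappa=\kappa_{\lceil\ln n\rceil}$. Uniformly over all integers $t\ge0$,
\[
\Pr(T\le t)=\E\Big(\exp\big(-(1-\kappa n^{p-1})\,n\,\phi(W\rho^t/n)\big)\Big)+o(1).
\]
\end{cor}

\begin{proof}
If $p(t-\mu)$ tends to $-\infty$ or $+\infty$, both sides tend to $0$ or $1$, respectively, by Corollary~\ref{cor:mean} and~\eqref{eq:order}. So assume that $pL=\ln n+O(1)$. By Theorem~\ref{thm:main}, it suffices to show $e^{-qL}\kappa_L=n^{-q}\kappa+o(1)$. If $q\ln n\to\infty$, both sides tend to $0$. If $q\ln n=O(1)$, then $L=\ln n+O(1)$, and Lemma~\ref{lem:examples} applies.
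\end{proof}

Let $\Tr$ and $\Tc$ denote the broadcast times of the fully random protocol and of the quasirandom protocol with canonical lists.

\begin{cor}\label{cor:compare}
For all lists and all integers $0\le t=o(\sqrt n/p)$,
\[
(1-o(1))\Pr(\Tc>t)\le\Pr(T>t)\le(1+o(1))\Pr(\Tr>t).
\]
If $(1-p)\ln n\to\infty$, the three probabilities agree up to factors $1+o(1)$, and $\E(T)=\E(\Tr)+o(1/p)$. If $(1-p)\ln n=O(1)$, then $\sup_t(\Pr(\Tc\le t)-\Pr(\Tr\le t))$ is bounded away from $0$.
\end{cor}

\begin{proof}
If $L<\frac12\ln n$, all three probabilities tend to $1$. If $qL\to\infty$, then $\theta_L\to1$ for all lists. When $q\ln n\to\infty$, these are the only cases. In the remaining case, $L\to\infty$ and $qL=O(1)$, so $L=o(\sqrt n)$. Then canonical lists have $\kappa_L\to1/e$ by Lemma~\ref{lem:examples}, and both inequalities follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:kappa}.

The statement on expectations follows from Corollaries~\ref{cor:mean} and~\ref{cor:bulk}. The last statement follows from Corollary~\ref{cor:bulk} and~\eqref{eq:order} with $t=\lfloor\mu\rfloor$.
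\end{proof}

For $p=1$, Corollary~\ref{cor:bulk} becomes
\[
\Pr(T\le t)=\exp\big(-(1-\kappa)\,n\,\phi(2^t/n)\big)+o(1)=\Pr(\Tr\le t)^{1-\kappa}+o(1).
\]
Since $\phi(2x)/\phi(x)\to1/e$ as $x\to\infty$, this is a Gumbel distribution function evaluated at the integers. It is the law found in~\cite{DPR21}, moved to the left by $-\ln(1-\kappa)$ rounds. By Lemma~\ref{lem:examples}, the shift tends to $0$ for random lists and to $\ln\frac e{e-1}$ for canonical lists.

One might hope that $\Pr(T>t)\le\Pr(\Tr>t)$ holds exactly, for all $n$ and all lists. This is false for every $p$. Let $V=\{s\}\cup\mathbb Z_7$. Give $s$ the list $(0,1,\dots,6)$, and give $a\in\mathbb Z_7$ the list
\[
(a+3,\ a+4,\ s,\ a+5,\ a+1,\ a+6,\ a+2).
\]
Finishing in three rounds requires seven successful calls to seven different uninformed vertices. In the fully random protocol this has probability $7!\,(p/7)^7=5040\,(p/7)^7$. In the quasirandom protocol, if $s$ calls $a,a+1,a+2$, then $a$ must start at $a+3$. After that, $a+1$ and $a+3$ must start at $a+5$ and $a+6$ in some order. The probability is $2p^7/7^3=4802\,(p/7)^7$.

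\section{Conclusion}

We determined the asymptotic distribution of the broadcast time of quasirandom rumor spreading on the complete graph, for all lists and all loss rates. The lists influence it only through the clustering of the last uninformed vertices. This clustering is strongest for canonical lists, and it disappears once the loss rate is of larger order than $1/\ln n$.

Two questions remain. Our formula does not cover $pt=\Omega(\sqrt n)$, where the approximation $(1-pt/m)^m\sim e^{-pt}$ behind Lemma~\ref{lem:change} fails. It would also be interesting to carry the argument of Claim~\ref{cl:renewal} over to random graphs and expanders, where one must control the number of unreached vertices in each neighborhood.
}

\end{document}
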